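\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\Ca}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Sp}{\textup{Sparse}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Unrestricted Random Carleson Theorems]{Random Discrete Carleson Theorems\\ with an Unrestricted Supremum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Select each positive integer $m$ independently with probability $m^{-\alpha}$. Let $X_m$ indicate the selection, and put $S_m=X_1+\dots+X_m$. We prove that for every $0<\alpha<1$, the operator
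\[
\sup_{\lambda\in\TT}\Bigl|\sum_{m\ne0}X_{|m|}\frac{e(\lambda m)}{\operatorname{sgn}(m)S_{|m|}}f(x-m)\Bigr|
\]
is almost surely bounded on $\ell^p$, $1<p<\infty$, and we find its range of sparse bounds up to the boundary. Krause and Lacey required $\lambda$ to lie in a set of Minkowski dimension less than $1-\alpha$, while Christ's estimate for the full supremum requires $\alpha<1/2$. The proof is an entropy argument, and it allows polynomial phases. It yields the Wiener--Wintner and return times theorems along the random set for all $\alpha<1$. We also remove the restrictions from the second random Carleson theorem of Krause and Lacey.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Carleson and Hunt \cite{Car,Hunt} on Fourier series has the following counterpart on the integers, see \cite{CP,KL}. We write $e(t)=e^{2\pi it}$ and $\TT=\mathbb R/\Z$.

\begin{theorem}\label{t:carleson}
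For $1<p<\infty$, the operator
\[
\T_0f(x):=\sup_{\lambda\in\TT}\Bigl|\sum_{m\ne0}\frac{e(\lambda m)}{m}f(x-m)\Bigr|
\]
is bounded on $\ell^p(\Z)$.
\end{theorem}

Several arithmetic variants were first proved for thin sets of frequencies, and are now known with the full supremum. See \cite{KR,Kr} for polynomial phases with no linear term, and \cite{FKMS} for sums over the primes. This paper obtains the full supremum for the random variants.

Fix $0<\alpha<1$, and take independent $\{0,1\}$-valued variables $X_m$, $m\ge1$, with
\[
\EE X_m=\sigma_m:=m^{-\alpha}.
\]
Put $S_m=X_1+\dots+X_m$ and $S_{-m}=-S_m$. These do not vanish, as $X_1=1$. Let $a_1<a_2<\cdots$ be the integers with $X_m=1$. Krause and Lacey \cite{KL} introduced the operators
\begin{align}
\T_\alpha f(x)&:=\sup_{\lambda\in\TT}\Bigl|\sum_{m\ne0}X_{|m|}\frac{e(\lambda m)}{S_m}f(x-m)\Bigr|,\label{e:T}\\
\Ca_\alpha f(x)&:=\sup_{\lambda\in\TT}\Bigl|\sum_{m\ne0}X_{|m|}\frac{e(\lambda m)}{S_m}f(x-S_m)\Bigr|,\label{e:C}
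\end{align}
but with $\lambda$ confined to a set $\Lambda$ of Minkowski dimension less than $1-\alpha$. They proved $\ell^p$ bounds, and an $(r,r)$ sparse bound for some $r<2$. For \eqref{e:C} they assumed as well that $1/(1-\alpha)$ is an integer at least $3$, and that $\Lambda$ avoids a neighborhood of $0$.

The closest result for the full supremum is an earlier one of Christ \cite[Theorem 3.3]{Ch}. He proved a power saving for a single scale of the centered version of \eqref{e:T}, with identically distributed selectors, provided $\alpha<1/2$. In that range we regard the $\ell^p$ bounds for $\T_\alpha$ as essentially due to him. His argument needs the random set to have a large intersection with a typical translate of itself, which fails once $\alpha\ge1/2$. The same threshold appears in the random ergodic theorems of \cite{LaV,FLW}.

Our main theorem restricts neither $\lambda$ nor $\alpha$. Sparse bounds are defined in \S\ref{s:sparse}.

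\begin{theorem}\label{t:main}
Let $0<\alpha<1$. The following statements hold almost surely.
\begin{enumerate}
\item $\T_\alpha$ is bounded on $\ell^p(\Z)$ for all $1<p<\infty$.
\item $\T_\alpha\in\Sp_{r,s}$ for all $1<r,s<\infty$ with
\begin{equation}\label{e:range}
\max\Bigl\{\frac1r+\frac\alpha s,\ \frac\alpha r+\frac1s\Bigr\}<1.
\end{equation}
\item $\T_\alpha\notin\Sp_{r,s}$ if the maximum in \eqref{e:range} exceeds $1$.
\end{enumerate}
\end{theorem}

On the diagonal, \eqref{e:range} reads $r>1+\alpha$. This is the range that Lacey and Spencer \cite{LS} obtained for the random Hilbert transform, with no modulation at all. By \cite[Proposition 6.4]{BFP}, part (2) gives bounds on $\ell^p(w)$ for $r<p<s'$ and $w\in A_{p/r}\cap RH_{(s'/p)'}$.

The theorem rests on an estimate at one scale. Let $Y_m=X_m-\sigma_m$, and let $\mathcal P_d$ be the real polynomials of degree at most $d$ with $P(0)=0$. For $N$ a power of two, put $I_N=[N,2N)\cap\Z$ and
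\[
\E_Nf(x):=\sup_{P\in\mathcal P_d}\ \max_{\text{intervals }J\subset I_N}\Bigl|N^{\alpha-1}\sum_{m\in J}Y_m\,e(P(m))f(x-m)\Bigr|.
\]

\begin{theorem}\label{t:scale}
Let $0<\alpha<1$ and $d\ge1$. Almost surely, for each $(r,s)$ as in Theorem \ref{t:main}(2) there is $\eta=\eta(\alpha,d,r,s)>0$ such that
\begin{equation}\label{e:scale}
\sum_{x\in I}\E_Nf(x)\,|g(x)|\lesssim_\omega N^{-\eta}\langle f\rangle_{5I,r}\langle g\rangle_{I,s}|I|
\end{equation}
for all $N$, all intervals $I$ of length $N$, and all $f,g$. In particular, for $1<p<\infty$ we have $\|\E_N\|_{\ell^p\to\ell^p}\lesssim_\omega N^{-\eta}$ with $\eta=\eta(\alpha,d,p)>0$.
\end{theorem}

Ergodic averages along $(a_j)$ were first studied by Bourgain \cite{Bo}. Part (2) below extends \cite[Theorem 3.4]{Ch} from $\alpha<1/2$ to $\alpha<1$. By a \emph{system} we mean an invertible ergodic measure preserving transformation of a Lebesgue probability space.

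\begin{corollary}\label{c:ergodic}
Let $0<\alpha<1$. Almost surely, for every system $(\mathsf X,\mu,T)$ and every $f\in L^p(\mu)$, $p>1$, almost every $x\in\mathsf X$ has these two properties.
\begin{enumerate}
\item The averages $\frac1n\sum_{j\le n}e(P(a_j))f(T^{a_j}x)$ converge for every real polynomial $P$.
\item For every system $(\mathsf Y,\nu,U)$ and every $g\in L^2(\nu)$, the averages $\frac1n\sum_{j\le n}f(T^{a_j}x)g(U^{a_j}y)$ converge for $\nu$-almost every $y$.
\end{enumerate}
\end{corollary}

For the second operator, all three restrictions of \cite{KL} can be dropped, and the sparse range is larger.

\begin{theorem}\label{t:second}
Let $0<\alpha<1$. Almost surely, $\Ca_\alpha$ is bounded on $\ell^p(\Z)$ for all $1<p<\infty$, and $\Ca_\alpha\in\Sp_{r,s}$ for all $1<r,s<\infty$. The same is true with $e(\lambda|m|)$ in place of $e(\lambda m)$ in \eqref{e:C}.
\end{theorem}

We describe the proof of Theorem \ref{t:scale}. Linearize the supremum by a function $\lambda(x)$. For a fixed function $\lambda(\cdot)$ the operator is small for every $\alpha<1$, as in \cite[Proposition 4.1]{Ch}. But it takes about $N\log N$ bits to specify $\lambda(\cdot)$, and a union bound can afford only about $N^{1-\alpha}$. We show that if the operator is large, then a substantial part of $\lambda(\cdot)$ is specified by $N^{\epsilon}$ bits. With $A$ the random set, a few bits predict $\lambda$ on part of $x-A$. Since translations commute, a prediction on $x-kA$ can be upgraded to one on $x-2kA$, at polynomial cost. After a bounded number of doublings, $kA$ is spread over the whole interval.

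The predictions come from the pinning lemma of Montanari \cite{Mo} and Raghavendra and Tan \cite{RT}. The first step is akin to the symmetry argument in the $U^3$ inverse theorem \cite{GT1}, and the doubling was suggested by the use of tensor codes on squares in \cite{DELLM}. Symmetrization, followed by a reduction of complexity and matrix concentration, is also the scheme of Burstein, Catani and Krause \cite{BCK}, who treat the $L^1$ ergodic theorem at $\alpha=1/2$. The proof of Theorem \ref{t:second} is separate. It combines the $TT^*$ method of Stein and Wainger \cite{SW} with a martingale estimate, and uses no number theory. A deterministic relative of that theorem is in \cite{DF}.

\section{Preliminaries}

\subsection{Notation}
Constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $\alpha$, $d$ and the Lebesgue exponents. A subscript $\omega$ allows dependence on the sample point. The letter $N$ denotes a power of two. We write $\EE_{a\in A}$ and $\PP_{a\in A}$ for the uniform average and probability on a finite set. Set
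\[
\kappa=\frac1{1-\alpha},\qquad \beta=\frac{1-\alpha}3,\qquad W_m=\sum_{k\le m}\sigma_k=\kappa m^{1-\alpha}+O(1).
\]
Bernstein's inequality and the Borel--Cantelli lemma show that almost surely
\begin{equation}\label{e:bern}
\Bigl|\sum_{m'<k\le m}Y_k\Bigr|\lesssim_\omega(1+W_m-W_{m'})^{1/2}\log(2m),\qquad 0\le m'<m.
\end{equation}
Consequently,
\begin{equation}\label{e:lln}
S_m=\kappa m^{1-\alpha}\bigl(1+O_\omega(m^{-\beta})\bigr),\qquad S_m\approx_\omega m^{1-\alpha},\qquad a_j\approx_\omega j^{\kappa}.
\end{equation}

\subsection{Entropy and Concentration}
The pinning lemma \cite{Mo,RT} says that conditioning on a little information makes a family of random variables nearly pairwise independent. Its bound does not depend on the size of the family.

\begin{lemma}\label{l:pin}
Let $Q\ge1$ and $0<\tau<1$. Let $\{\zeta_b\}_{b\in B}$ be a finite family of random variables on a finite probability space, each taking at most $e^Q$ values. Then there is a random variable $Z$ on that space, taking at most $\exp(2Q^2/\tau^2)$ values, such that
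\[
\EE_{a,b\in B}\bigl|\EE F_{a,b}(Z,\zeta_a,\zeta_b)-\EE F_{a,b}(Z,\zeta_a,\zeta_b')\bigr|\le\tau
\]
for all functions $|F_{a,b}|\le1$. Here, conditionally on $Z$, the variable $\zeta_b'$ has the law of $\zeta_b$ and is independent of $\zeta_a$.
\end{lemma}

\begin{proof}
Let $m=\lceil 2Q/\tau^2\rceil$. By the chain rule for mutual information,
\[
\sum_{t=0}^{m-1}\mathrm I(\zeta_a;\zeta_{b_{t+1}}\mid\zeta_{b_1},\dots,\zeta_{b_t})=\mathrm I(\zeta_a;\zeta_{b_1},\dots,\zeta_{b_m})\le Q.
\]
Averaging over $a,b_1,\dots,b_m$, we find $t<m$ and $b_1,\dots,b_t$ for which $Z=(\zeta_{b_1},\dots,\zeta_{b_t})$ satisfies $\EE_{a,b}\,\mathrm I(\zeta_a;\zeta_b\mid Z)\le\tau^2/2$. By Pinsker's inequality, the laws of $(Z,\zeta_a,\zeta_b)$ and $(Z,\zeta_a,\zeta_b')$ are at $\ell^1$ distance at most $(2\,\mathrm I(\zeta_a;\zeta_b\mid Z))^{1/2}$. Now average in $a,b$ and use Cauchy--Schwarz.
\end{proof}

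Next, let $U_1,\dots,U_n$ be linear maps between Hilbert spaces of dimensions $d_1$ and $d_2$, with $\|U_b\|^2\le R$, and let $\varepsilon_b$ be independent uniform signs. Then by \cite[Theorem 1.5]{Tr},
\begin{equation}\label{e:tropp}
\PP\Bigl(\Bigl\|\sum_b\varepsilon_bU_b\Bigr\|^2\ge t\Bigr)\le(d_1+d_2)\,e^{-t/(2nR)}.
\end{equation}

\subsection{Exponential Sums}
We use Weyl's inequality in the following form, see \cite[Proposition 4.3]{GT2}. If $0<\gamma\le1/2$ and $|\sum_{m=1}^Le(\lambda_1m+\dots+\lambda_dm^d)|\ge\gamma L$, then there is an integer $q$ with
\begin{equation}\label{e:weyl}
1\le q\le\gamma^{-C_d},\qquad \operatorname{dist}(q\lambda_i,\Z)\le\gamma^{-C_d}L^{-i}\quad(1\le i\le d).
\end{equation}

For an integer $K\geq 1$, let $\Gamma_K$ be the finite group of phases $\sum_{i=1}^d\lambda_im^i$ with $\lambda_i\in\frac1{K(2N)^i}\Z/\Z$. For each $P\in\mathcal P_d$ there is $P'\in\Gamma_K$ with $|e(P)-e(P')|\le2\pi d/K$ on $I_N$. Bernstein's inequality and a union bound over $\Gamma_N$ therefore show that the event
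\[
\Omega_N:=\Bigl\{\sup_{P\in\mathcal P_d}\Bigl|\sum_{m\in I_N}Y_me(P(m))\Bigr|\le N^{(1-\alpha)/2}\log N\Bigr\}
\]
has probability $1-O(N^{-2})$.

\begin{lemma}\label{l:A}
There are a constant $C=C(\alpha,d)$ and a power of two $k=k(\alpha)$ such that, for large $N$ and on $\Omega_N$, the set $A=\{m\in I_N:X_m=1\}$ has these properties.
\begin{enumerate}
\item $|A|\approx N^{1-\alpha}$.
\item The sum of $k$ independent uniform elements of $A$ lies in any given class modulo $2N$ with probability at most $C/(2N)$.
\item If $2\le K\le N^{\beta/5}$ and $|u|\le1$, then at most $K^C$ phases $P\in\Gamma_K$ satisfy $|\EE_{a\in A}u(a)e(-P(a))|\ge K^{-2}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $P=0$ gives (1). Writing $X_m=Y_m+\sigma_m$ and summing by parts gives
\begin{equation}\label{e:Ahat}
|\EE_{a\in A}e(P(a))|\lesssim N^{-\beta}+\frac1N\max_{L<2N}\Bigl|\sum_{m=1}^Le(P(m))\Bigr|.
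\end{equation}
For $P(m)=tm/(2N)$ with $0<|t|\le N$, this is $O(N^{-\beta}+|t|^{-1})$. If $k\ge1/\beta$, the $k$th powers of these bounds have sum $O(1)$. Fourier inversion on $\Z/2N\Z$ gives (2).

For (3), let $\tau=K^{-2}/4$, and let $\mathcal B$ be the set of $P\in\Gamma_K$ with $|\EE_ae(P(a))|\ge\tau^2/2$. For such $P$, the maximum in \eqref{e:Ahat} is $\gtrsim K^{-4}N$, and so it is attained at some $L\gtrsim K^{-4}N$. By \eqref{e:weyl} there is $q\le K^{O(1)}$ with $\operatorname{dist}(q\lambda_i,\Z)\le K^{O(1)}N^{-i}$ for all $i$. Given $q$, this leaves $K^{O(1)}$ choices of each $\lambda_i$. Hence $|\mathcal B|\le K^{O(1)}$. If $\mathcal L$ is the set to be counted, duality and Cauchy--Schwarz give
\[
\tau^2|\mathcal L|^2\le\sum_{P,P'\in\mathcal L}|\EE_ae(P(a)-P'(a))|\le|\mathcal L||\mathcal B|+\tfrac12\tau^2|\mathcal L|^2.
\]
Thus $|\mathcal L|\le2\tau^{-2}|\mathcal B|$.
\end{proof}

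\subsection{Sparse Operators}\label{s:sparse}
A family $\mathcal S$ of intervals in $\Z$ is \emph{sparse} if there are disjoint sets $E(I)\subset I$, $I\in\mathcal S$, with $|E(I)|\ge|I|/10$. Write $5I$ for the concentric fivefold dilate of $I$, and
\[
\langle f\rangle_{I,r}=\bigl(\EE_{x\in I}|f(x)|^r\bigr)^{1/r},\qquad
\Pi_{r,s}(f,g)=\sup_{\mathcal S\text{ sparse}}\sum_{I\in\mathcal S}\langle f\rangle_{I,r}\langle g\rangle_{I,s}|I|.
\]
We say $T\in\Sp_{r,s}$ if $|\langle Tf,g\rangle|\le C\,\Pi_{r,s}(f,g)$ for some $C$ and all finitely supported $f,g$. Doubling $C$, one can replace the supremum by a single family depending on $f,g$, which is the formulation in \cite{KL}.

Let $M$ be the Hardy--Littlewood maximal operator, and $H_*$ the maximally truncated Hilbert transform, on $\Z$. The next bounds are standard, see \cite{Le} and \cite[\S2.3]{KL}.

\begin{theorem}\label{t:known}
The operators $M$, $H_*$ and $\T_0$ are in $\Sp_{r,s}$ for all $1<r,s<\infty$.
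\end{theorem}

\section{The Proof of Theorem \ref{t:main}}

In this section we assume Theorem \ref{t:scale}. For $m\ge1$, split the coefficient in \eqref{e:T} as
\[
\frac{X_m}{S_m}=\frac{1-\alpha}m+\Bigl(\frac{\sigma_m}{S_m}-\frac{1-\alpha}m\Bigr)+\frac{Y_m}{S_m}.
\]
The first term gives a multiple of $\T_0$. The second is $O_\omega(m^{-1-\beta})$ by \eqref{e:lln}, so it contributes $O_\omega(Mf)$. In the third, $1/S_m$ is monotone and $O_\omega(N^{\alpha-1})$ on $I_N$, so we may sum by parts. Let $\E_N^-$ be defined as $\E_N$, with $f(x+m)$ for $f(x-m)$. By reflection it obeys Theorem \ref{t:scale}. Uniformly in $L\geq 1$ and $P\in\mathcal P_d$, we obtain
\begin{multline}\label{e:compare}
\Bigl|\sum_{0<|m|\le L}\Bigl(\frac{X_{|m|}}{S_m}-\frac{1-\alpha}m\Bigr)e(P(m))f(x-m)\Bigr|\\
\lesssim_\omega Mf(x)+\sum_N\bigl(\E_Nf(x)+\E_N^-f(x)\bigr).
\end{multline}
The right side is bounded on $\ell^p$. Taking $d=1$ and using Theorem \ref{t:carleson} proves (1).

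As $I$ runs over the dyadic intervals of length $N$, the intervals $5I$ form a sparse family. So \eqref{e:scale} gives $\langle\E_Nf,|g|\rangle\lesssim_\omega N^{-\eta}\,\Pi_{r,s}(f,g)$, and likewise for $\E_N^-$. Summing in $N$ and using Theorem \ref{t:known} proves (2).

For (3), suppose that $1/r+\alpha/s>1$. For large $N$, take $f=\mathbf 1_{\{0\}}$ and $g=\mathbf 1_A$, where $A=\{m\in I_N:X_m=1\}$. Then $\langle\T_\alpha f,g\rangle=\sum_{m\in A}1/S_m\approx_\omega1$. An interval that contributes to a sparse form must contain $0$ and have length at least $N$. A sparse family has at most $40$ intervals which contain $0$ and have length in $[L,2L)$. Hence
\[
\Pi_{r,s}(f,g)\lesssim\sum_{\text{dyadic }L\ge N}L^{1-1/r-1/s}|A|^{1/s}\lesssim_\omega N^{1-1/r-\alpha/s},
\]
which tends to zero. If $\alpha/r+1/s>1$, use $f=\mathbf 1_{-A}$, $g=\mathbf 1_{\{0\}}$ and $\lambda=0$ instead. \qed

\smallskip
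We record one more consequence of \eqref{e:compare}. Krause \cite{Kr} proved that $\sup_{L,P}|\sum_{0<|m|\le L}e(P(m))f(x-m)/m|$ is bounded on $\ell^p$, $1<p<\infty$, when $P$ ranges over the members of $\mathcal P_d$ with no linear term. For every $0<\alpha<1$, the same therefore holds almost surely with $X_{|m|}/S_m$ in place of $1/m$.

\section{The Proof of Theorem \ref{t:scale}}

\subsection{An Inequality on Finite Groups}
Let $G$ be a finite abelian group, let $A\subset G$, and let $\{w_\theta\}_{\theta\in\Theta}$ be a finite family of complex functions on $A$ with $|w_\theta|\le1$. For $\varepsilon\in\{\pm1\}^A$ put
\[
V_\varepsilon f(x,\theta)=\EE_{a\in A}\,\varepsilon_aw_\theta(a)f(x-a).
\]
For a tuple $\ba\in A^k$, let $\Sigma\ba\in G$ be the sum of its entries.

\begin{proposition}\label{p:key}
For each power of two $k$ there is a constant $C_k$ with the following property. Let $0<\delta<1$ and $R\ge\max\{2,\,1/\delta,\,\log|G|,\,\log(5|\Theta|)\}$. Suppose that $|A|\ge R^{C_k}$, and that
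\begin{enumerate}
\item[(i)] for each function $|u|\le1$ on $A$, at most $R$ indices $\theta$ satisfy $|\EE_{b\in A}u(b)\overline{w_\theta(b)}|\ge\delta^2/4$;
\item[(ii)] $\PP_{\ba\in A^k}(\Sigma\ba=y)\le R/|G|$ for every $y\in G$.
\end{enumerate}
Then
\begin{equation}\label{e:key}
\EE_\varepsilon\sup_{\|f\|_\infty\le1}\EE_{x\in G}\max_{\theta\in\Theta}|V_\varepsilon f(x,\theta)|\le3\delta.
\end{equation}
\end{proposition}

Suppose that \eqref{e:key} fails. For each $\varepsilon$ fix $f_\varepsilon$ attaining the supremum. We work on $\Xi=\{\pm1\}^A\times G$ with the uniform measure. For $\xi=(\varepsilon,x)$ and $y\in G$, write $\xi+y=(\varepsilon,x+y)$. These shifts preserve the measure. Let $\lambda(\xi)\in\Theta$ maximize $|V_\varepsilon f_\varepsilon(x,\cdot)|$, and put
\[
v(\xi)=V_\varepsilon f_\varepsilon(x,\lambda(\xi)),\qquad E=\{\xi:|v(\xi)|\ge\delta\}.
\]
Then $\EE_\xi|v|\mathbf 1_E>2\delta$.

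Say that $\lambda$ is \emph{$(l,Q)$-predictable} if there are a set $\mathcal Z$ with $|\mathcal Z|\le e^Q$, and maps $Z:\Xi\to\mathcal Z$ and $\Phi:\mathcal Z\times A^l\to\Theta$, such that
\begin{equation}\label{e:pred}
\PP_{\xi\in\Xi,\ \ba\in A^l}\bigl(\xi-\Sigma\ba\in E,\ \ \lambda(\xi-\Sigma\ba)=\Phi(Z(\xi),\ba)\bigr)\ge1/Q.
\end{equation}
Note that the prediction depends on the signs $\varepsilon$ only through $Z$.

\begin{lemma}\label{l:start}
The function $\lambda$ is $(1,8R^6)$-predictable.
\end{lemma}

\begin{proof}
Choose $g:\Xi\to\{0,\pm1,\pm i\}$, vanishing off $E$, with $\operatorname{Re}(gv)\ge|v|/2$ on $E$. Shifting $\xi$ by $a$, we have
\[
\delta\le|\EE_\xi\, gv|=\bigl|\EE_{\xi=(\varepsilon,x)}\,f_\varepsilon(x)\,\EE_a\,\varepsilon_a\,g(\xi+a)\,w_{\lambda(\xi+a)}(a)\bigr|.
\]
Cauchy--Schwarz removes $f_\varepsilon$:
\[
\delta^2\le\EE_{a,b}\EE_\xi\,\varepsilon_a\varepsilon_b\,g(\xi+a)\,w_{\lambda(\xi+a)}(a)\,\overline{g(\xi+b)\,w_{\lambda(\xi+b)}(b)}.
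\]
Replacing $\xi$ by $\xi-a-b$ turns this into
\[
\delta^2\le\EE_{a,b}\EE_\xi\,h_{b,a}\,\overline{h_{a,b}},\qquad\text{where}\quad h_{a,b}(\xi):=\varepsilon_a\,g(\xi-a)\,w_{\lambda(\xi-a)}(b).
\]
For fixed $a,b$, the variable $h_{a,b}$ is a function of
\[
\zeta_a(\xi):=\bigl(\varepsilon_ag(\xi-a),\ \lambda(\xi-a)\bigr),
\]
which takes at most $5|\Theta|\le e^R$ values. Apply Lemma \ref{l:pin} to $\{\zeta_a\}_{a\in A}$ with $\tau=\delta^2/2$. It gives $Z$, with at most $\exp(8R^6)$ values, such that
\[
\delta^2/2\le\bigl|\EE_{a,b}\EE_\xi\,\EE(h_{b,a}\mid Z)\,\overline{h_{a,b}}\bigr|.
\]
Put $u_{z,a}(b)=\EE(h_{b,a}\mid Z=z)$, so that $|u_{z,a}|\le1$. Taking the average in $b$ first,
\[
\delta^2/2\le\EE_{\xi,a}\,\mathbf 1_E(\xi-a)\,\bigl|\EE_b\,u_{Z(\xi),a}(b)\,\overline{w_{\lambda(\xi-a)}(b)}\bigr|.
\]
Thus, with probability at least $\delta^2/4$ in $(\xi,a)$, we have $\xi-a\in E$ and $\lambda(\xi-a)\in\mathcal L(Z(\xi),a)$, where
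\[
\mathcal L(z,a)=\bigl\{\theta:|\EE_b\,u_{z,a}(b)\overline{w_\theta(b)}|\ge\delta^2/4\bigr\}.
\]
By (i), each of these lists has at most $R$ entries. Order them, and let $\Phi_j(z,a)$ be the $j$th entry of $\mathcal L(z,a)$, defined arbitrarily if there is none. For some $j\le R$, the map $\Phi_j$ succeeds with probability at least $\delta^2/(4R)\ge1/(8R^6)$.
\end{proof}

\begin{lemma}\label{l:double}
If $\lambda$ is $(l,Q)$-predictable, then it is $(2l,32Q^6)$-predictable.
\end{lemma}

\begin{proof}
Let $\mathcal G(\xi,\ba)$ be the event that $\xi\in E$ and $\lambda(\xi)=\Phi(Z(\xi+\Sigma\ba),\ba)$. By \eqref{e:pred} it has probability at least $1/Q$. By Cauchy--Schwarz in $\xi$, both $\mathcal G(\xi,\ba)$ and $\mathcal G(\xi,\bb)$ hold with probability at least $Q^{-2}$ in $(\xi,\ba,\bb)$. Replace $\xi$ by $\xi-\Sigma\ba-\Sigma\bb$, and put $\zeta_\ba(\xi)=Z(\xi-\Sigma\ba)$. With probability at least $Q^{-2}$, we then have
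\begin{equation}\label{e:square}
\xi-\Sigma\ba-\Sigma\bb\in E,\qquad\lambda(\xi-\Sigma\ba-\Sigma\bb)=\Phi(\zeta_\bb,\ba)=\Phi(\zeta_\ba,\bb).
\end{equation}

Apply Lemma \ref{l:pin} to $\{\zeta_\ba\}_{\ba\in A^l}$ with $\tau=1/(4Q^2)$. It gives $Z'$ with at most $\exp(32Q^6)$ values. Define
\[
\mathcal L(z,\ba,\bb)=\bigl\{\theta:\PP_\xi\bigl(\Phi(\zeta_\bb,\ba)=\theta\mid Z'=z\bigr)\ge\tau\bigr\},
\]
a list of at most $4Q^2$ entries. Consider the event
\begin{equation}\label{e:bad}
\Phi(\zeta_\bb,\ba)=\Phi(\zeta_\ba,\bb)\notin\mathcal L(Z',\ba,\bb).
\end{equation}
If $\zeta_\bb$ is replaced by its conditionally independent copy, this event has probability at most $\tau$. Indeed, after conditioning on $Z'$ and $\zeta_\ba$, it requires $\Phi(\zeta'_\bb,\ba)$ to take one given value outside the list. So by Lemma \ref{l:pin}, \eqref{e:bad} has probability at most $2\tau=Q^{-2}/2$ in $(\xi,\ba,\bb)$.

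Hence, with probability at least $Q^{-2}/2$, \eqref{e:square} holds and the common value lies in $\mathcal L(Z',\ba,\bb)$. Choosing a position in the list as before gives a map $\Phi'(z,(\ba,\bb))$ that succeeds with probability at least $1/(8Q^4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
By the two lemmas, \eqref{e:pred} holds with $l=k$ and some $Q\le R^{O_k(1)}$. Let $n=|A|$. For $x\in G$, $z\in\mathcal Z$ and $b\in A$, define $U_{x,z,b}:L^2(G)\to L^2(A^k)$ by
\[
U_{x,z,b}f(\ba)=w_{\Phi(z,\ba)}(b)\,f(x-\Sigma\ba-b),
\]
where both spaces carry the uniform probability measure. These maps do not depend on $\varepsilon$, and $\|U_{x,z,b}\|^2\le R$ by (ii). From \eqref{e:pred} and the definition of $E$,
\[
\frac{\delta^2}Q\le\EE_{\varepsilon,x}\EE_\ba\bigl|V_\varepsilon f_\varepsilon\bigl(x-\Sigma\ba,\Phi(Z(\varepsilon,x),\ba)\bigr)\bigr|^2
\le\frac1{n^2}\,\EE_x\EE_\varepsilon\max_{z\in\mathcal Z}\Bigl\|\sum_{b\in A}\varepsilon_bU_{x,z,b}\Bigr\|^2.
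\]
Fix $x$, and use \eqref{e:tropp} with a union bound over $z$. As $|\mathcal Z|(|G|+n^k)\le2e^{Q+kR}$, the expectation in $\varepsilon$ on the right is at most
\[
\int_0^\infty\min\bigl\{1,\,2e^{Q+kR}e^{-t/(2nR)}\bigr\}\,dt\le2nR\,(2+Q+kR).
\]
Therefore $n\le2R^3Q(2+Q+kR)\le R^{O_k(1)}$. For $C_k$ large, this contradicts $n\ge R^{C_k}$.
\end{proof}

\subsection{A Power Saving from $\ell^\infty$ to $\ell^1$}
For a sequence $y=(y_m)_{m\in I_N}$, define the seminorm
\[
\|y\|_*=\sup_{\|f\|_\infty\le1}\EE_{0\le x<N}\sup_{P,J}\Bigl|N^{\alpha-1}\sum_{m\in J}y_me(P(m))f(x-m)\Bigr|,
\]
with $P,J$ as in the definition of $\E_N$.

\begin{lemma}\label{l:infty1}
There is $c=c(\alpha,d)>0$ such that $\EE\|(Y_m)\|_*\lesssim N^{-c}$.
\end{lemma}

\begin{proof}
We may take $N$ large. By symmetrization, $\EE\|(Y_m)\|_*\le2\,\EE\,\EE_\varepsilon\|(\varepsilon_mX_m)\|_*$. The last seminorm is at most $N^\alpha$, so the complement of $\Omega_N$ contributes $O(N^{-1})$. Fix a sample point in $\Omega_N$, and let $A,C,k$ be as in Lemma \ref{l:A}. Regard $A$ as a subset of $G=\Z/2N\Z$. Only the values of $f$ on $(-2N,0]$ are used, so $f$ too may be regarded as a function on $G$.

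Let $K=\lfloor N^c\rfloor$ and $\delta=1/K$, where $0<c\le\beta/5$. For $1\le j\le K$, let $A_j$ consist of the first $\lfloor j|A|/K\rfloor$ elements of $A\subset I_N$. Take
\[
\Theta=\{1,\dots,K\}\times\Gamma_K,\qquad w_{(j,P)}=\mathbf 1_{A_j}\,e(P).
\]
Each set $A\cap J$ is a difference of two initial segments of $A$, and each initial segment differs from some $A_j$ by $O(\delta|A|)$ points. Each phase is within $O(\delta)$ of one in $\Gamma_K$. Hence
\[
\|(\varepsilon_mX_m)\|_*\lesssim\delta+\sup_{\|f\|_\infty\le1}\EE_{x\in G}\max_\theta|V_\varepsilon f(x,\theta)|.
\]
Put $R=K^{C+1}$. For large $N$, it exceeds $C$, $\log|G|$ and $\log(5|\Theta|)$. Hypothesis (i) is Lemma \ref{l:A}(3), applied to the $K$ functions $u\mathbf 1_{A_j}$. Hypothesis (ii) is Lemma \ref{l:A}(2). Finally, $|A|\ge R^{C_k}$ for large $N$ if we choose $c(C+1)C_k<1-\alpha$. Proposition \ref{p:key} now gives $\EE_\varepsilon\|(\varepsilon_mX_m)\|_*\lesssim\delta$.
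\end{proof}

\subsection{Interpolation}
By Markov's inequality and Borel--Cantelli, almost surely $\Omega_N$ holds and $\|(Y_m)\|_*\le N^{-c/2}$ for all large $N$. The finitely many other scales only affect the constant in \eqref{e:scale}. By translation, let $I=[0,N)$. Choose any $P_x$ and $J_x$ for $x\in I$, and consider the bilinear form
\[
B(f,g)=\EE_{x\in I}\ g(x)\,N^{\alpha-1}\sum_{m\in J_x}Y_me(P_x(m))f(x-m).
\]
Let $\rho(1/r,1/s)$ be the best constant in $|B(f,g)|\le\rho\,\langle f\rangle_{5I,r}\langle g\rangle_{I,s}$. By the Riesz--Thorin theorem, $\log\rho$ is convex on $[0,1]^2$. We know that
\[
\rho(0,0)\le N^{-c/2}.
\]
For the other estimates we discard the oscillation, using $|Y_m|\le Y_m+2\sigma_m$. As $\sum_{I_N}|Y_m|\lesssim N^{1-\alpha}$,
\[
\rho(1,0)+\rho(0,1)\lesssim1.
\]
The convolution form with kernel $N^{\alpha-1}\sigma_m\mathbf 1_{I_N}$ has norm $O(1)$ at every point of $[0,1]^2$. The one with kernel $N^{\alpha-1}Y_m\mathbf 1_{I_N}$ has norm $O(N^\alpha)$ at $(1,1)$. By Plancherel and $\Omega_N$, it has norm $O(N^{-(1-\alpha)/2}\log N)$ at $(\frac12,\frac12)$. Interpolate, as in \cite{LS}, with weight $2\alpha/(1+\alpha)$ on the second point. The powers of $N$ cancel, so that
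\[
\rho\bigl(\tfrac1{1+\alpha},\tfrac1{1+\alpha}\bigr)\lesssim\log N.
\]
The pairs $(1/r,1/s)$ in \eqref{e:range} form the interior of the convex hull of these four points. Each is a convex combination with positive weight on $(0,0)$, and so $\rho(1/r,1/s)\lesssim N^{-\eta}$. This is uniform in $P_x$ and $J_x$, which proves \eqref{e:scale}. The pair $(p,p')$ satisfies \eqref{e:range}, and the $\ell^p$ bound follows by summing over $I$ with H\"older's inequality. \qed

\section{The Proof of Corollary \ref{c:ergodic}}

Suppose that the Ces\`aro means of a sequence $(c_m)$ converge, and that
\begin{equation}\label{e:null}
\max_{\text{intervals }J\subset I_N}\Bigl|N^{\alpha-1}\sum_{m\in J}Y_mc_m\Bigr|\to0\qquad(N\to\infty).
\end{equation}
Then $W_L^{-1}\sum_{m\le L}\sigma_mc_m$ converges, by summation by parts, and $W_L^{-1}\sum_{m\le L}Y_mc_m\to0$. As $S_L/W_L\to1$, the averages $\frac1n\sum_{j\le n}c_{a_j}$ converge. With $j$ in place of $a_j$, statement (1) is a theorem of Lesigne \cite{Les}, and statement (2) is the extension of Bourgain's return times theorem by Demeter, Lacey, Tao and Thiele \cite{DLTT}. It remains to verify \eqref{e:null}.

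We may assume $1<p\le2$. Define $F_N(x)$ as $\E_Nf(x)$, with $f(T^mx)$ in place of $f(x-m)$. Theorem \ref{t:scale} and Calder\'on's transference principle give $\|F_N\|_p\lesssim_\omega N^{-\eta}\|f\|_p$, where we may assume $\eta<\beta$. So $F_N\to0$ almost everywhere, for each $d$. This proves (1).

For (2), cut $I_N$ into $K\approx N^{\eta/2}$ equal intervals $J_i$, and put
\[
b_i(x)=N^{\alpha-1}\sum_{m\in J_i}|Y_m||f(T^mx)|,\qquad G_N=KF_N+2\Bigl(\sum_ib_i^2\Bigr)^{1/2}.
\]
By \eqref{e:bern}, $\|b_i\|_p\lesssim_\omega K^{-1}\|f\|_p$. Since $p\le2$, this gives $\|G_N\|_p\lesssim_\omega(N^{-\eta/2}+K^{1/p-1})\|f\|_p$. Thus $\sum_NG_N(x)<\infty$ for almost every $x$. Fix such an $x$, and let $c_m=f(T^mx)g(U^my)$. An interval $J\subset I_N$ consists of some whole intervals $J_i$, and parts of at most two others. By the spectral theorem, each whole interval contributes at most $F_N(x)\|g\|_2$ in $L^2(\nu)$. The two partial intervals are bounded by the square function of the absolute sums over the $J_i$. So the maximum in \eqref{e:null} has $L^2(\nu)$ norm at most $G_N(x)\|g\|_2$. This is summable in $N$, and \eqref{e:null} holds for almost every $y$. \qed

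\section{The Proof of Theorem \ref{t:second}}

The two operators in the theorem are
\[
\sup_{|\lambda|\le1/2}\Bigl|\sum_{j\ge1}\frac{e(\lambda a_j)f(x-j)-e(\mp\lambda a_j)f(x+j)}{j}\Bigr|.
\]
In this section $J,L\ge1$ are powers of two. Call $(J,\lambda)$ \emph{$L$-admissible} if $|\lambda|\le1/2$ and $L\le|\lambda|J^\kappa<2L$. This forces $L\le J^\kappa$. Put
\[
B_{J,\lambda}f(x)=\sum_{j\in I_J}\frac{e(\lambda a_j)}jf(x-j),\qquad B_Lf=\sup_{(J,\lambda)\ L\text{-admissible}}|B_{J,\lambda}f|,
\]
and let $B_L^-$ be the reflection of $B_L$. On the scales with $|\lambda|J^\kappa<1$, replace $e(\pm\lambda a_j)$ by $1$. By \eqref{e:lln} the error is $O_\omega(|\lambda|J^\kappa)$, which sums geometrically. For given $\lambda$ and $L$, at most one $J$ is admissible. Therefore both operators are at most
\begin{equation}\label{e:Csplit}
H_*f+O_\omega(Mf)+\sum_L\bigl(B_Lf+B_L^-f\bigr).
\end{equation}

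To estimate $B_L$, call $J$ \emph{long} if $J\ge L^{31/16}$, and \emph{short} otherwise. On long scales the cancellation comes from the growth of $a_j$, and on short scales from its fluctuations.

\begin{lemma}\label{l:kernel}
There is $0<c<1/\kappa$ such that the following holds almost surely, for all $L$. Let $(J_1,\lambda_1)$ and $(J_2,\lambda_2)$ be $L$-admissible, where $J_1\le J_2$ are either both long or equal. If $|h|\ge L^{-c}J_2$ and $I\subset I_{J_1}\cap(I_{J_2}-h)$ is an interval, then
\begin{equation}\label{e:kernel}
\Bigl|\sum_{j\in I}e(\lambda_1a_j-\lambda_2a_{j+h})\Bigr|\lesssim_\omega L^{-c}J_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon=1/62$ and $c=\epsilon/(3\kappa)$. We may assume that $L$, and hence $J_1$, is large.

\emph{Long scales.} Write $a_j=(j/\kappa)^\kappa+b_j$. We claim that
\begin{equation}\label{e:holder}
|b_j-b_{j'}|\lesssim_\omega J^{\kappa-1}|j-j'|^{1/2}\log^2J,\qquad j,j'\in I_J.
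\end{equation}
Indeed, let $u_j=\kappa a_j^{1/\kappa}-j=W_{a_j}-S_{a_j}+O(1)$. By \eqref{e:bern}, $|u_j|\lesssim_\omega J^{1/2}\log J$, and for $j\ne j'$,
\[
|u_j-u_{j'}|\lesssim_\omega(|j-j'|+|u_j-u_{j'}|)^{1/2}\log J.
\]
So $|u_j-u_{j'}|\lesssim_\omega|j-j'|^{1/2}\log^2J$. Now $\kappa^\kappa b_j=F(j,u_j)$ for $F(t,u)=(t+u)^\kappa-t^\kappa$. In the relevant range, $|\partial_uF|\lesssim J^{\kappa-1}$ and $|\partial_tF|\lesssim J^{\kappa-2}|u|$. This gives \eqref{e:holder}.

On the real interval spanned by $I$, let $\phi(t)=\kappa^{-\kappa}(\lambda_1t^\kappa-\lambda_2(t+h)^\kappa)$. Then $|\phi'|\lesssim L/J_1$, and
\[
\frac{t+h}{\kappa-1}\phi''(t)-\phi'(t)=\kappa^{1-\kappa}\lambda_1h\,t^{\kappa-2}.
\]
The right side has modulus $\gtrsim L^{1/2}J_2J_1^{-2}$. So at each point, either $|\phi''|\gtrsim L^{1/2}J_1^{-2}$ or $|\phi'|\gtrsim L^{1/2}J_1^{-1}$. Since $(t+h)/t$ is strictly monotone, each of $\phi''$ and $\phi'''$ vanishes either identically or at most once. The interval thus splits into $O(1)$ pieces, on each of which $\phi'$ is monotone and one of the two bounds holds throughout. By van der Corput's lemma, the integral of $e(\phi)$ over any subinterval is $O(L^{-1/4}J_1)$. The corresponding sum differs from the integral by $O(1+\int|\phi'|)=O(L)$, so it obeys the same bound.

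Cut $I$ into $O(L^{1/8})$ intervals of length at most $L^{-1/8}J_1$. By \eqref{e:holder}, on each of them $\lambda_1b_j-\lambda_2b_{j+h}$ is constant up to an error
\[
\lesssim_\omega L^{15/16}J_1^{-1/2}\log^2J_1\lesssim L^{-1/33}.
\]
The sum in \eqref{e:kernel} is therefore $O_\omega\bigl((L^{-1/8}+L^{-1/33})J_1\bigr)$.

\emph{Short scales.} Now $J_1=J_2=J$, and $L>J^{16/31}=J^{1/2+\epsilon}$. Thus
\begin{equation}\label{e:lam}
J^{-\kappa+1/2+\epsilon}\le|\lambda_1|,|\lambda_2|\le1/2.
\end{equation}
Since $L^{-c}\ge J^{-\epsilon/3}$, it suffices to prove the bound $O_\omega(J^{1-\epsilon/3})$ under \eqref{e:lam}, for $|h|\ge R:=\lceil J^{1-\epsilon}\rceil$. By symmetry, take $h\ge R$.

Let $\mathcal F_i$ be generated by $a_1,\dots,a_i$. We first show that for $i\ge2$ and $0<|\lambda|\le1/2$,
\begin{equation}\label{e:char}
|\EE(e(\lambda a_{i+R})\mid\mathcal F_i)|\lesssim a_i^{-\alpha}R^{-1/2}|\lambda|^{-1}.
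\end{equation}
Suppose $a_i=m_0$, and for $m\ge m_0$ put $\pi_m(t)=\PP(S_m-S_{m_0}=t)$. The conditional probability that $a_{i+R}=m+1$ is $\sigma_{m+1}\pi_m(R-1)$. The variance of $S_m-S_{m_0}$ is comparable to its mean. Hence $\pi_m(R-1)\lesssim R^{-1/2}$, by Chebyshev's inequality if the mean is at most $R/4$, and by Fourier inversion otherwise. Moreover, $\pi_m$ is log-concave in $t$, and
\[
\pi_{m+1}(t)=(1-\sigma_{m+1})\pi_m(t)+\sigma_{m+1}\pi_m(t-1).
\]
If $\pi_{m+1}(R-1)<\pi_m(R-1)$, then $\pi_m(R-2)<\pi_m(R-1)$, so $\pi_m$ is nondecreasing on $t\le R-1$. The recursion passes this property to all later $m$. It follows that $m\mapsto\pi_m(R-1)$ is unimodal. So $\sigma_{m+1}\pi_m(R-1)$ has total variation $O(\sigma_{m_0}R^{-1/2})$ in $m$, and summation by parts gives \eqref{e:char}.

Let $v_j=e(\lambda_1a_j-\lambda_2a_{j+h})$ and $\tilde v_j=\EE(v_j\mid\mathcal F_{j+h-R})$. As $h\ge R$, the variable $a_j$ is $\mathcal F_{j+h-R}$-measurable. By \eqref{e:char}, \eqref{e:lam}, \eqref{e:lln} and $\alpha\kappa=\kappa-1$, we have $|\tilde v_j|\lesssim_\omega J^{-\epsilon/2}$. Along each residue class modulo $R$, the terms $v_j-\tilde v_j$ with $j\in I$ are $O(J^\epsilon)$ bounded martingale differences. By Azuma's inequality, their sum is at most $J^{\epsilon/2}\log J$ in modulus, outside an event of probability $O(\exp(-c'\log^2J))$.

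Take a union bound over the residue class, $h$, $I$, and $\lambda_1,\lambda_2$ in a $J^{-\kappa-1}$-net of the range \eqref{e:lam}. There are $J^{O(1)}$ choices. By Borel--Cantelli, almost surely $|\sum_{j\in I}v_j|\lesssim_\omega J^{1-\epsilon/2}\log J$ for all of them. Passing from the net to all $\lambda_1,\lambda_2$ costs $O_\omega(1)$, by \eqref{e:lln}.
\end{proof}

\begin{corollary}\label{c:BL}
Almost surely, for all $1<r,s<\infty$ there is $\eta>0$ such that
\[
\|B_L\|_{\ell^r\to\ell^r}\lesssim_\omega L^{-\eta},\qquad\langle B_Lf,|g|\rangle\lesssim_\omega L^{-\eta/s'}\,\Pi_{r,s}(f,g).
\]
\end{corollary}

\begin{proof}
For $x$ in a finite set, choose admissible pairs $(J(x),\lambda(x))$ whose scales are all long, or all equal. Let $Bf(x)=B_{J(x),\lambda(x)}f(x)$. With $h=y-x$, the kernel of $BB^*$ is
\[
K(x,y)=\sum_{j\in I_{J(x)}\cap(I_{J(y)}-h)}\frac{e(\lambda(x)a_j-\lambda(y)a_{j+h})}{j(j+h)}.
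\]
If $J(x)\le J(y)$, the trivial bound and Lemma \ref{l:kernel}, with summation by parts, give
\[
|K(x,y)|\lesssim_\omega J(y)^{-1}\bigl(\mathbf 1_{|h|<L^{-c}J(y)}+L^{-c}\,\mathbf 1_{|h|<2J(y)}\bigr).
\]
Here $L^{-c}J(y)\ge1$. By symmetry in $x,y$, we get $|\langle BB^*g,g\rangle|\lesssim_\omega L^{-c}\langle Mg,|g|\rangle$, so $\|B\|_{\ell^2\to\ell^2}\lesssim_\omega L^{-c/2}$. There are $O(\log2L)$ short scales, so $\|B_L\|_{\ell^2\to\ell^2}\lesssim_\omega L^{-c/3}$. Interpolating with $B_Lf\lesssim Mf$ proves the first claim.

For a dyadic interval $I$, let $\mathcal B_If=\mathbf 1_I\sup_\lambda|B_{|I|,\lambda}f|$, the supremum being over $\lambda$ with $(|I|,\lambda)$ $L$-admissible, and zero if there are none. Then $B_Lf=\sup_I\mathcal B_If$, and $\mathcal B_If=\mathcal B_I(f\mathbf 1_{5I})\lesssim\langle f\rangle_{5I,1}$. For finitely supported $f,g$, only lengths up to some $J_0$ matter.

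Form a stopping family $\mathcal Q$, starting from the dyadic intervals of length $J_0$. The children of $Q\in\mathcal Q$ are the maximal dyadic $I\subset Q$ with $\langle f\rangle_{5I,1}>C_0\langle f\rangle_{5Q,1}$. For a large absolute $C_0$, they cover at most half of $Q$, by the weak type bound for $M$. So $\{5Q:Q\in\mathcal Q\}$ is sparse. Let $F_Q$ be the supremum of $\mathcal B_If$ over the dyadic $I\subset Q$ that lie in no child of $Q$. Then
\[
\|F_Q\|_\infty\lesssim\langle f\rangle_{5Q,r},\qquad\langle F_Q\rangle_{Q,1}\le\langle B_L(f\mathbf 1_{5Q})\rangle_{Q,r}\lesssim_\omega L^{-\eta}\langle f\rangle_{5Q,r}.
\]
Hence $\langle F_Q\rangle_{Q,s'}\lesssim_\omega L^{-\eta/s'}\langle f\rangle_{5Q,r}$. Since $\langle B_Lf,|g|\rangle\le\sum_Q\langle F_Q,|g|\rangle$, H\"older's inequality proves the second claim.
\end{proof}

Summing over $L$ in \eqref{e:Csplit}, and using the $\ell^p$ and sparse bounds for $H_*$ and $M$, completes the proof of Theorem \ref{t:second}. \qed

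\medskip
Two questions are left open. We have not decided the sparse bound for $\T_\alpha$ when the maximum in \eqref{e:range} equals $1$. Also, Proposition \ref{p:key} needs the weights $w_\theta$ to come from a family of small entropy. It therefore does not give the multilinear estimates of \cite{Ch,FLW} for $\alpha\ge1/2$, where the weights are translates of an arbitrary bounded function.

\begin{thebibliography}{99}

\bibitem{BFP} F. Bernicot, D. Frey and S. Petermichl, \emph{Sharp weighted norm estimates beyond Calder\'on--Zygmund theory}, Anal. PDE 9 (2016).

\bibitem{Bo} J. Bourgain, \emph{On the maximal ergodic theorem for certain subsets of the integers}, Israel J. Math. 61 (1988).

\bibitem{BCK} W. Burstein, L. Catani and B. Krause, \emph{Pointwise convergence of random ergodic averages at the $L^1$ endpoint}, arXiv:2610.04106.

\bibitem{CP} J. Campbell and K. Petersen, \emph{The spectral measure and Hilbert transform of a measure-preserving transformation}, Trans. Amer. Math. Soc. 313 (1989).

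\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. 116 (1966).

\bibitem{Ch} M. Christ, \emph{On random multilinear operator inequalities}, arXiv:1108.5655.

\bibitem{DF} L. Daskalakis and A. Fragkos, \emph{Fractionally modulated discrete Carleson's theorem and pointwise ergodic theorems along certain curves}, arXiv:2412.15766.

\bibitem{DLTT} C. Demeter, M. Lacey, T. Tao and C. Thiele, \emph{Breaking the duality in the return times theorem}, Duke Math. J. 143 (2008).

\bibitem{DELLM} I. Dinur, S. Evra, R. Livne, A. Lubotzky and S. Mozes, \emph{Locally testable codes with constant rate, distance, and locality}, Proc. STOC 2022.

\bibitem{FKMS} A. Fragkos, B. Krause, N. Miheisi and Y.-C. Sun, \emph{A variation norm Carleson theorem along the primes}, arXiv:2607.05560.

\bibitem{FLW} N. Frantzikinakis, E. Lesigne and M. Wierdl, \emph{Random differences in Szemer\'edi's theorem and related results}, J. Anal. Math. 130 (2016).

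\bibitem{GT1} B. Green and T. Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. 51 (2008).

\bibitem{GT2} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012).

\bibitem{Hunt} R. Hunt, \emph{On the convergence of Fourier series}, in Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968.

\bibitem{Kr} B. Krause, \emph{Discrete analogues in harmonic analysis: a theorem of Stein--Wainger}, J. Funct. Anal. 287 (2024).

\bibitem{KL} B. Krause and M. Lacey, \emph{Sparse bounds for random discrete Carleson theorems}, arXiv:1609.08701.

\bibitem{KR} B. Krause and J. Roos, \emph{Discrete analogues of maximally modulated singular integrals of Stein--Wainger type}, J. Eur. Math. Soc. 24 (2022).

\bibitem{LS} M. Lacey and S. Spencer, \emph{Sparse bounds for oscillatory and random singular integrals}, New York J. Math. 23 (2017).

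\bibitem{LaV} P. LaVictoire, \emph{An $L^1$ ergodic theorem for sparse random subsequences}, Math. Res. Lett. 16 (2009).

\bibitem{Le} A. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. 22 (2016).

\bibitem{Les} E. Lesigne, \emph{Un th\'eor\`eme de disjonction de syst\`emes dynamiques et une g\'en\'eralisation du th\'eor\`eme ergodique de Wiener--Wintner}, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem{Mo} A. Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. 19 (2008).

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA 2012.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Oscillatory integrals related to Carleson's theorem}, Math. Res. Lett. 8 (2001).

\bibitem{Tr} J. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012).

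\end{thebibliography}
\end{document}
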